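\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{On the Quantum Origin of the Kubo-Greenwood Model\\ for Electron Conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kubo-Greenwood model has been traced to the exact short time generator of the electron dynamics, but only for semi-classical electrons and only after dynamical screening is discarded. Both restrictions are addressed here. The generator is obtained for quantum electrons at arbitrary coupling and degeneracy, with an error bound for its conductivity. It is proved that for Coulomb repulsion this generator is never of Kohn-Sham, Hartree-Fock, or hybrid form. The proposed quantization of the semi-classical kinetic equation is therefore not the short time limit. That equation nevertheless gives the exact current response through fifth order in time, and in a periodic cell its screening term drops out of the dc conductivity.
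\end{abstract}

\section{Introduction and Motivation}

Conductivities of warm dense matter are usually computed by letting the Kohn-Sham Hamiltonian of equilibrium density functional theory (DFT) generate the electron dynamics. A basis for this Kubo-Greenwood (KG) model was given by Dufty, Wrighton, Luo, and Trickey \cite{DWLT}, building on \cite{WD}. For semi-classical electrons, the generator of the exact kinetic equation at $t=0$ is the Kohn-Sham Liouville operator plus a screening term. KG follows if that term is ignored.

The states of most interest are degenerate, and for them the question has remained open. Dufty and Wrighton \cite{DW} quantized the semi-classical equation as a placeholder, pending an evaluation of the quantum generator. The quantized equation was then identified with adiabatic time-dependent DFT \cite{DLT}. A formal quantum generator involving three-particle density matrices had been given earlier, and evaluated at weak coupling \cite{BD}. Recent work has concentrated on the electron-electron scattering that KG omits \cite{Desjarlais,Robinson,Babati}.

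The purpose here is to settle the quantum question with no restriction on coupling or degeneracy. There are four results.
\begin{enumerate}
\item The quantum generator has the same two-term structure as the classical one, but DFT is replaced by the functional theory of the one-body density matrix. The error of its conductivity is bounded at all frequencies (Theorem \ref{T1}).
\item The semi-classical conclusion is false for Coulomb electrons, at every temperature, density, and ion configuration. Adding bare or screened exchange does not restore it (Theorem \ref{T2}).
\item The quantized equation still reproduces the exact current response through order $t^5$, whereas KG generally fails at order $t^2$ (Theorem \ref{T3}).
\item The screening correction to KG has two-sided bounds, and in a periodic cell it vanishes in the dc limit. For the dc conductivity, screening need not be neglected, even in the setting of \cite{DWLT} (Theorem \ref{T4}).
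\end{enumerate}
The ions are fixed throughout.

\section{Green-Kubo conductivity and the short time generator}\label{S2}

Consider spin-$\frac12$ electrons in a periodic cube of volume $V$, with $\hbar=1$. For a one-particle operator $a$ let $\hat a=\sum_j a_j$. The Hamiltonian is
\begin{equation}
H=\hat h_0+W,\qquad h_0=\frac{p^2}{2m}+v(\mathbf r),\qquad W=\sum_{j<k}w(\mathbf r_j-\mathbf r_k).
\end{equation}
Here $w$ is the periodic Coulomb potential, with its additive constant chosen so that $w\ge0$. The ion potential $v$ is smooth, except in Section \ref{S4} where point nuclei are allowed. Averages are grand canonical, at any $0<\beta<\infty$ and any $\mu$. The Sobolev space of functions with two square integrable derivatives is denoted by $\mathsf H^2$. Constants $C$ may depend on the cell and on the thermodynamic state.

The kinetic energy $\hat T$ grows at least like $N^{5/3}$. Hence there is a constant $c\ge1$ such that
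\begin{equation}
K\equiv H-\mu N+c\ \ge\ \tfrac12\hat T+N+1 .
\end{equation}
Let $\Psi_\alpha$ be a real orthonormal eigenbasis of $K$ and $N$, with energies $E_\alpha$ and Gibbs weights $\rho_\alpha$. Let $\Pi_Y$ project onto $K\le Y$. Hardy's inequality, $\|w(\mathbf r_j-\mathbf r_k)\Psi\|\le C(\|\nabla_j\Psi\|+\|\Psi\|)$, gives $\|W\Psi\|\le CN^{3/2}\|(\hat T+N)^{1/2}\Psi\|$ in each sector. Therefore
\begin{equation}\label{Wbound}
\|W\Pi_Y\|\le CY^2 .
\end{equation}
In particular the $\mathsf H^2$ norms of the $\Psi_\alpha$ grow polynomially in $E_\alpha$, so their thermal averages converge.

For number conserving operators the Kubo product is
\begin{equation}\label{Kubo}
(A,B)=\sum_{\alpha,\alpha'}\overline{\delta A_{\alpha'\alpha}}\;\delta B_{\alpha'\alpha}\,
\frac{\rho_\alpha-\rho_{\alpha'}}{E_{\alpha'}-E_\alpha},\qquad \delta A=A-\langle A\rangle ,
\end{equation}
where the quotient is $\beta\rho_\alpha$ for equal energies. This is the static susceptibility. Norms of observables below refer to it, and $\|A\|^2\le\frac\beta2\langle A^\dagger A+AA^\dagger\rangle$. The Liouville operator $L=i[H,\cdot\,]$ multiplies $A_{\alpha'\alpha}$ by $i(E_{\alpha'}-E_\alpha)$. It is skew-adjoint, and
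\begin{equation}\label{Kid}
(B,LA)=i\langle[B^\dagger,A]\rangle,\qquad \|LA\|^2=\langle[A^\dagger,[H,A]]\rangle .
\end{equation}
Transposition $A\to A^{\rm t}$ (time reversal) is unitary and anticommutes with $L$. Local potentials are even under it, and the current $J=e\hat p_x/m$ is odd.

The current following a unit impulse of a uniform electric field, and the conductivity, are
\begin{equation}\label{psi}
\psi(t)=M_0-\frac1V\left[(J,J)-(J,e^{tL}J)\right],\qquad \sigma(z)=\int_0^\infty dt\,e^{-zt}\psi(t).
\end{equation}
Here $M_0=e^2\langle N\rangle/mV$ is the diamagnetic term, and $z=\eta-i\omega$ with broadening $\eta>0$. The spectral theorem gives an even positive measure $\nu$ with
\begin{equation}\label{spec}
\psi(t)=M_0-\int(1-\cos\omega t)\,d\nu,\qquad M_{2k}\equiv\int\omega^{2k}d\nu=\frac{\|L^kJ\|^2}{V}\quad(k\ge1).
\end{equation}
The KG model is (\ref{psi}) with $H$ replaced by the Kohn-Sham Hamiltonian, in both the ensemble and the dynamics.

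To define the short time generator, let $\mathcal D$ be the span of the operators $|\phi\rangle\langle\phi'|$ with $\phi,\phi'\in\mathsf H^2$, and of the differential operators of order at most one with smooth coefficients. Identify $a\in\mathcal D$ with $\hat a$. These observables are in the domain of $L$, because
\[
\|LA\|^2\le\sum_\alpha\rho_\alpha\left(\|K^{1/2}A\Psi_\alpha\|^2+\|K^{1/2}A^\dagger\Psi_\alpha\|^2\right).
\]
Let $P$ project onto the closure of $\mathcal D$, and let $Q=1-P$. The generator $\cL$ is the operator in this single electron subspace that gives every initial time derivative exactly:
\begin{equation}\label{gen}
(b,\cL a)=\partial_t(b,e^{tL}a)\big|_{t=0}\quad\text{for all }a,b\in\mathcal D,\qquad\text{that is,}\quad \cL=PL .
\end{equation}
This is Mori's frequency matrix \cite{Mori}. It is made skew-adjoint by taking its closure on even operators, and minus the adjoint of that closure on odd ones. The Markov approximation replaces $L$ by $\cL$ in (\ref{psi}), and its results are denoted by $\psi_1$ and $\sigma_1$.

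References \cite{DW,DLT,BD} use the ordinary correlation $\langle\delta B^\dagger\delta A\rangle$ in place of (\ref{Kubo}). The two products are proportional in the classical limit. The Kubo product is the one that enters the conductivity, but Section \ref{S4} treats both.

\section{Origin of the single particle dynamics for quantum electrons}\label{S3}

What takes the place of the Kohn-Sham Hamiltonian in (\ref{gen})? Let $\gamma$ be the exact one-body density matrix, $\langle\hat a\rangle=\Tr\gamma a$. Its eigenfunctions, the natural orbitals, are in $\mathsf H^2$. Its eigenvalues $g_i$ lie strictly between $0$ and $1$, since every many-body state has positive weight. Thus $\gamma$ is the Fermi function of
\begin{equation}
h_\gamma=\mu+\beta^{-1}\ln(\gamma^{-1}-1),
\end{equation}
whose eigenvalues are denoted by $\eps_i$. Define the exact static response $\chi$ by $\Tr(b^\dagger\chi a)=(b,a)$. Its counterpart for independent fermions with Hamiltonian $h_\gamma$ is
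\begin{equation}\label{chig}
(\chi_\gamma a)_{ij}=a_{ij}\,\frac{g_j-g_i}{\eps_i-\eps_j}.
\end{equation}
Both maps are injective. Set $\cK=\chi^{-1}-\chi_\gamma^{-1}$ on the intersection of their ranges.

\begin{theorem}\label{T1}
(i) For every finite matrix $a$ in the natural orbital basis,
\begin{equation}\label{exactgen}
\cL a=i[h_\gamma,a]-\cK\big(i[\gamma,a]\big).
\end{equation}
(ii) If $y=(z-\cL)^{-1}J$ is in the domain of $L$, then
\begin{equation}\label{apost}
|\sigma(z)-\sigma_1(z)|\le\frac{\|QLy\|^2}{\eta V}
=\frac{\langle[y^\dagger,[H,y]]\rangle-\|zy-J\|^2}{\eta V}.
\end{equation}
(iii) As $t\to0$, $\ \psi(t)-\psi_1(t)=-\dfrac{\|QL^3J\|^2}{720\,V}\,t^6+o(t^6)$.
\end{theorem}

\begin{proof}
(i) By (\ref{Kid}), $(b,\cL a)=i\Tr\gamma[b^\dagger,a]=i\Tr b^\dagger[a,\gamma]$. Hence $\chi\cL a=i[a,\gamma]$. Equation (\ref{chig}) gives $\chi_\gamma(i[h_\gamma,a])=i[a,\gamma]$ as well. So $i[a,\gamma]$ is in both ranges, and subtracting its two preimages gives (\ref{exactgen}).

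(ii) For $b\in\mathcal D$ one has $(b,Ly)=-(\cL b,y)=(b,\cL y)$, so $PLy=\cL y=zy-J$. This proves the equality in (\ref{apost}), and shows that $(z-L)y=J-QLy$. The vector $\tilde y=-(y^\dagger)^{\rm t}$ satisfies $(\bar z+L)\tilde y=J+QL\tilde y$ and $\|QL\tilde y\|=\|QLy\|$. Since $(\tilde y,QLy)=0$,
\[
V(\sigma-\sigma_1)=\big((\bar z+L)^{-1}J,\,QLy\big)=-\big(QL\tilde y,\,(z-L)^{-1}QLy\big).
\]
The norm of the resolvent is at most $1/\eta$.

(iii) The interaction commutes with the total momentum and with local potentials $u$. Thus
\begin{equation}\label{chain}
LJ=-\frac em\,\partial_xv,\qquad Lu=\frac{\mathbf p\cdot\nabla u+\nabla u\cdot\mathbf p}{2m},
\end{equation}
and $J$, $LJ$, $L^2J$ all belong to $\mathcal D$. Consequently $\cL^kJ=L^kJ$ for $k\le2$, while $\cL^3J=PL^3J$. The result follows from (\ref{spec}).
\end{proof}

Written for a perturbation of the density matrix, (\ref{exactgen}) is the kinetic equation
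\begin{equation}\label{kin}
\partial_t\delta\gamma+i[h_\gamma,\delta\gamma]=-i[\cK\delta\gamma,\gamma].
\end{equation}
The left side is independent particle motion and the right side is screening. Projected dynamics is known in general to have such a Poisson structure \cite{Balian}. Here both ingredients come from a single equilibrium functional.

Let $F[\gamma]$ be the minimum of $\langle W\rangle$ less temperature times entropy at given $\gamma$. Let $F_0$ be the same with $W=0$, and put $F_{\rm ex}=F-F_0$ \cite{BCG}. The Euler equations are $\delta F/\delta\gamma=\mu-h_0$ and $\delta F_0/\delta\gamma=\mu-h_\gamma$. Varying them shows that the Hessians are $\chi^{-1}$ and $\chi_\gamma^{-1}$, so that
\begin{equation}
h_\gamma=h_0+\frac{\delta F_{\rm ex}}{\delta\gamma},\qquad \cK=\frac{\delta^2F_{\rm ex}}{\delta\gamma\,\delta\gamma}.
\end{equation}
These derivatives are well defined in a finite basis \cite{GR}; the theorem does not depend on them. For classical electrons $F_{\rm ex}$ depends on the density alone. Then $h_\gamma$ is the Kohn-Sham Hamiltonian, $-\beta\cK$ is the direct correlation function, and (\ref{kin}) becomes the equation of \cite{DWLT}.

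The bound (\ref{apost}) is quadratic in the discarded part of the dynamics, and its double commutator is an equilibrium two-body average. The proof also applies to any finite dimensional subspace of $\mathcal D$ that contains $J$ and is closed under adjoints and transposition. The domain condition is then automatic.

\section{Absence of a mean field form}\label{S4}

The separation into two terms in (\ref{exactgen}) is not unique. Could a different separation exhibit the Kohn-Sham Hamiltonian? At weak coupling nonlocal exchange already appears \cite{BD}, so the question is posed for a class that includes exchange. In this section $v$ may be any real square integrable function, which covers point nuclei. Only finite rank elements of $\mathcal D$ are used.

A \emph{mean field generator} is an operator
\begin{equation}\label{mf}
\cL_{\rm mf}\,a=i[h,a]-\cK_0\big(i[\gamma_0,a]\big)
\end{equation}
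with the following properties.
\begin{itemize}
\item[(a)] $h=h_0+B$, where $B$ is bounded and self-adjoint but possibly nonlocal. Shift $B$ so that $h\ge0$.
\item[(b)] $\gamma_0$ is a Fermi function of $h$, or else $\gamma_0=\gamma$ and $[h,\gamma]=0$. From now on $\phi_i$ is a common eigenbasis of $h$ and $\gamma_0$, and $\eps_i$ are the eigenvalues of $h$.
\item[(c)] For some $\kappa<1$, the operators $a_{ij}=|\phi_i\rangle\langle\phi_j|$ obey $\|\cK_0a_{ij}\|\le C\eps^\kappa$ whenever $\eps_i,\eps_j\le2\eps$ and $\eps\ge1$.
\end{itemize}

Condition (c) covers the kernels in use. First, suppose $\cK_0a_{ij}$ is the potential $u=f(\phi_i\bar\phi_j)$, with $f$ a bounded operator on $L^2$. Examples are the Hartree kernel and any bounded local exchange-correlation kernel. The $\mathsf H^2$ bounds of Section \ref{S2} give $\|\hat u\|^2\le\beta\langle N\widehat{|u|^2}\rangle\le C\|u\|_{2}^2$. Sobolev's inequality gives $\|u\|_2\le C\|\phi_i\|_4\|\phi_j\|_4\le C\eps^{3/4}$. Second, exchange has the integral kernel $-w(\mathbf r-\mathbf r')\phi_i(\mathbf r)\bar\phi_j(\mathbf r')$. Its Hilbert-Schmidt norm is $O(\eps^{1/2})$ by Hardy's inequality, and its Kubo norm is at most a constant times this. The same holds for screened exchange dominated by a multiple of $w+1$.

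\begin{theorem}\label{T2}
For Coulomb electrons, at any $\beta$, $\mu$, and $v$, no mean field generator satisfies $(b,La)=(b,\cL_{\rm mf}a)$ for all $a,b$ in the span of the $a_{ij}$. The same is true with the ordinary correlation $\langle\delta B^\dagger\delta A\rangle$ in place of the Kubo product.
\end{theorem}

The proof compares two estimates at high energy. Write $\hat n_i=c_i^\dagger c_i$ for the occupation of $\phi_i$, and now let $g_i=\langle\hat n_i\rangle$. The first estimate says that these occupations cannot decay rapidly. It is a weak form of the known effect of the electron-electron cusp on momentum distributions and occupation numbers \cite{Kimball,Friesecke,Sobolev}. A direct proof is given, since it is needed for arbitrary $h$ at positive temperature.

\begin{lemma}\label{L1}
For each $N\ge2$, every orthonormal eigenbasis of $H$ in the $N$ electron sector contains a vector $\Psi$ with $\sum_i\eps_i^4\langle\Psi|\hat n_i|\Psi\rangle=\infty$. In particular $\sum_i\eps_i^4g_i=\infty$.
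\end{lemma}

\begin{proof}
Let $\Psi$ be an eigenfunction, with eigenvalue $E$, for which the sum is finite. In this proof a subscript $k$ on $h$ labels the particle. Then $h_k^2\Psi\in L^2$. The operators for different particles commute, so $(1+h_j)(1+h_k)\Psi\in L^2$ for $j\ne k$.

For a function $\Phi$ of all coordinates define the slice
\[
\Phi_{\mathbf s}=\Phi(\mathbf r,\mathbf r+\mathbf s,\mathbf r_3,\dots,\mathbf r_N),
\]
with the $L^2$ norm in $\mathbf r,\mathbf r_3,\dots,\mathbf r_N$ and the spins. The domain of $h$ is $\mathsf H^2$, which in three dimensions embeds in the continuous functions. Applying this in $\mathbf r_1$ or in $\mathbf r_2$ shows that, for either $j=1$ or $j=2$,
\begin{equation}\label{slice}
\sup_{\mathbf s}\|\Phi_{\mathbf s}\|\le C\|(1+h_j)\Phi\| .
\end{equation}
The slice is continuous in $\mathbf s$ when the right side is finite.

Now $W\Psi=E\Psi-\sum_k(h_k-B_k)\Psi$. To the term $k$ apply (\ref{slice}) with $j\ne k$. It follows that $\|(W\Psi)_{\mathbf s}\|\le C$ for almost every $\mathbf s$. Since $W\ge w(\mathbf s)\ge0$ on the slice, $w(\mathbf s)\|\Psi_{\mathbf s}\|\le C$. The Coulomb singularity then forces $\Psi_{\mathbf 0}=0$.

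Suppose this held for a whole eigenbasis. The span of such a basis is a core for $H$, whose domain is the antisymmetric part of $\mathsf H^2$. By (\ref{slice}), every function in that domain would vanish at $\mathbf r_1=\mathbf r_2$. A determinant of plane waves containing both spin states does not.
\end{proof}

The second estimate says that transitions between two high lying orbitals have a small static susceptibility. Below, $O(\eps^{-\infty})$ means $O(\eps^{-k})$ for every $k$.

\begin{lemma}\label{L2}
Uniformly for $i\ne j$, as $\eps=\min(\eps_i,\eps_j)\to\infty$,
\begin{equation}\label{susc}
(a_{ij},a_{ij})\le(1+o(1))\left(\frac{g_j}{\eps_i}+\frac{g_i}{\eps_j}\right)+O(\eps^{-\infty}).
\end{equation}
\end{lemma}

\begin{proof}
Put $A=c_i^\dagger c_j$, $X=\eps^{1/10}$, and $Y=\eps^{1/5}$. Omitting the subtraction of the mean in (\ref{Kubo}) can only increase $(A,A)$. The weight in that sum never exceeds $\beta(\rho_\alpha+\rho_{\alpha'})$. Three ranges of energy cover all terms.

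\emph{Both energies above $X$.} The operator norm of $A$ is one. These terms therefore contribute at most $2\beta\sum_{E_\alpha>X}\rho_\alpha\le Ce^{-\beta X/2}=O(\eps^{-\infty})$.

\emph{Both energies at most $Y$.} By (\ref{Wbound}), $\hat h\Pi_Y$ has operator norm at most $CY^2$. The operators $\hat n_i$ and $\hat h$ commute and $\eps_i\hat n_i\le\hat h$. Hence $c_i\Pi_Y$ has operator norm at most $CY^2/\eps$, and so does $c_j\Pi_Y$. These terms contribute at most
\[
\beta\sum_\alpha\rho_\alpha\left(\|\Pi_Yc_i^\dagger c_j\Psi_\alpha\|^2+\|\Pi_Yc_j^\dagger c_i\Psi_\alpha\|^2\right)
\le C\,\frac{Y^4}{\eps^2}(g_i+g_j).
\]
For $\eps_i,\eps_j$ of comparable size this is $o(1)$ times the leading term of (\ref{susc}). The same is true in general, since the two sums are bounded separately by $CY^4g_j/\eps_i^2$ and $CY^4g_i/\eps_j^2$.

\emph{One energy at most $X$ and the other above $Y$.} Take $E_\alpha\le X$ and $E_{\alpha'}>Y$. Both states have the same $N\le X$. Because $W\ge0$, there is a constant $C_1$ with $K+C_1N\ge\hat h+1$. The weight is at most
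\[
\frac{\rho_\alpha}{E_{\alpha'}-X}\le(1+o(1))\,\frac{\rho_\alpha}{E_{\alpha'}+C_1N}.
\]
Inversion reverses operator inequalities, and the orbital $i$ is occupied in $A\Psi_\alpha$. Summing over $\alpha'$ therefore involves
\[
\langle A\Psi_\alpha|(K+C_1N)^{-1}|A\Psi_\alpha\rangle
\le\langle A\Psi_\alpha|(\hat h+1)^{-1}|A\Psi_\alpha\rangle
\le\frac{\langle\Psi_\alpha|\hat n_j|\Psi_\alpha\rangle}{\eps_i}.
\]
The sum over $\alpha$ gives $(1+o(1))g_j/\eps_i$. Exchanging $\alpha$ and $\alpha'$ replaces $A$ by $A^\dagger$ and gives $(1+o(1))g_i/\eps_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume equality for the Kubo product, and take $a=b=a_{ij}$. Let $g_i^0$ be the eigenvalues of $\gamma_0$. Equations (\ref{Kid}) and (\ref{mf}) give
\begin{equation}\label{diag}
g_j-g_i=(\eps_i-\eps_j)(a,a)+(g_j^0-g_i^0)(a,\cK_0a).
\end{equation}
Let $\eps=\eps_j$ be large and $\eps_i=\lambda\eps$, with $\frac32\le\lambda\le2$. Since $\Tr\gamma h<\infty$, both occupations are $O(1/\eps)$. Lemma \ref{L2} gives $\|a\|\le C/\eps$, and (c) then gives $(a,\cK_0a)=o(1)$.

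The last term of (\ref{diag}) is thus $O(\eps^{-\infty})$ if $\gamma_0$ is a Fermi function, and $o(1)(g_j-g_i)$ if $\gamma_0=\gamma$. In either case Lemma \ref{L2} yields
\[
g_j-g_i\le(1+o(1))(\lambda-1)\left(\frac{g_j}{\lambda}+g_i\right)+O(\eps^{-\infty}),
\]
which rearranges to
\begin{equation}\label{slow}
g_j\le(1+o(1))\,\lambda^2g_i+O(\eps^{-\infty}).
\end{equation}
Set $q_i=\eps_i^{9/4}g_i$. Because $\lambda^{-1/4}\le(2/3)^{1/4}<1$, (\ref{slow}) implies for large $\eps_j$ that
\begin{equation}\label{iter}
q_j\le q_i+O(\eps_j^{-\infty}).
\end{equation}

By Weyl's law the interval $[\frac32\eps_j,2\eps_j]$ contains at least a constant times $\eps_j^{3/2}$ levels. Choose $i$ to be the one with the smallest occupation. Then $\Tr\gamma h<\infty$ implies $g_i\le C\eps_j^{-5/2}$, so $q_i\le C\eps_j^{-1/4}$. Repeat this step starting from $i$, and so on. The energies grow geometrically, $q$ tends to zero along the sequence, and the errors in (\ref{iter}) sum to $O(\eps_j^{-\infty})$. Hence $g_j=O(\eps_j^{-\infty})$ for all levels. This contradicts Lemma \ref{L1}.

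For the ordinary correlation take $a=b=a_{ii}$, for which $\cL_{\rm mf}a=0$. Equality would require
\[
0=\langle\hat n_i[H,\hat n_i]\rangle=\frac12\sum_{\alpha,\alpha'}|(\hat n_i)_{\alpha'\alpha}|^2(\rho_\alpha-\rho_{\alpha'})(E_{\alpha'}-E_\alpha).
\]
Every term is nonnegative, so every $\hat n_i$ would commute with $H$. The eigenspaces of $H$ are finite dimensional, and each would be spanned by Slater determinants of the $\phi_i$. This also contradicts Lemma \ref{L1}.
\end{proof}

The quantized equation of \cite{DW,DLT} is written with the exact $\gamma$, which need not commute with the Kohn-Sham Hamiltonian. It is covered nonetheless. Its kernel acts only on the density, and the Kohn-Sham orbitals can be chosen real. Then $[\gamma,a_{ii}]$ is antisymmetric and has zero density, so $\cL_{\rm mf}a_{ii}=0$. This is all that was used for the ordinary correlation. For the Kubo product, (\ref{Kid}) then forces $[\gamma,a_{ii}]=0$ for every $i$, which is condition (b).

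In summary, a mean field generator would prevent the occupations from falling faster than $\eps^{-2}$, unless they fall faster than every power. Finite kinetic energy excludes the first alternative, and the Coulomb cusp excludes the second. Lemma \ref{L1} also shows that $h_\gamma$ is never $h_0$ plus a bounded operator.

\section{Kubo-Greenwood with dynamical screening}\label{S5}

What support is left for the Kohn-Sham dynamics? Take $v$ smooth again, and let $n$ be the exact density. Two assumptions about equilibrium DFT are made in this section.
\begin{itemize}
\item[(A)] There is a smooth $v_s$ such that the Fermi function $\gamma_s$ of $h_s=p^2/2m+v_s$ has density $n$.
\item[(B)] Let $\chi_n$ and $\chi_s$ be the exact and Kohn-Sham static density responses at fixed $\mu$, with the sign convention $\delta n=-\chi\,\delta v$. There is a bounded real symmetric operator $f$ on $L^2$, the static Hartree-exchange-correlation kernel, with $\chi_s-\chi_n=\chi_sf\chi_n$.
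\end{itemize}
Both responses are positive and injective. The screened Kohn-Sham equation, or adiabatic linear response, is
\begin{equation}\label{aks}
\partial_t\delta\gamma+i[h_s,\delta\gamma]=-i[f\delta n,\gamma_s].
\end{equation}
Its results are denoted by $\psi_A$ and $\sigma_A$. Setting $f=0$ gives KG.

Let $(\cdot,\cdot)_s$ and $L_s=i[h_s,\cdot\,]$ be the Kubo product and Liouville operator for the Kohn-Sham system. Angle brackets with two entries denote the $L^2$ product. Let $\iota$ map a function to the corresponding local potential, so that $\iota^\dagger\iota=\chi_s$. The analogue of (\ref{chig}) shows that $\iota^\dagger L_sa$ is the density of $i[a,\gamma_s]$. Acting on observables, the generator of (\ref{aks}) is therefore
\begin{equation}
\cL_A=SL_s,\qquad S=1+\iota f\iota^\dagger .
\end{equation}
Multiplication, using (B), verifies that
\begin{equation}\label{Sinv}
D\equiv S^{-1}-1=-\iota\,(f-f\chi_nf)\,\iota^\dagger .
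\end{equation}
Also $(\iota\xi,S\iota\xi)_s=\langle\xi',\chi_n\xi'\rangle\ge0$, where $\xi'=(1+f\chi_s)\xi$. On the orthogonal complement of the range of $\iota$, which includes all odd operators, $S=1$. Thus $S$ is positive with a bounded inverse, and $\cL_A$ is skew-adjoint for the product $(\cdot,S^{-1}\cdot)_s$. Since $SJ=J$,
\begin{equation}
\psi_A(t)=M_0-\frac1V\left[(J,J)_s-(J,e^{t\cL_A}J)_s\right]
\end{equation}
has a representation (\ref{spec}) with a positive measure. Call its moments $M_{2k}^A$.

\begin{theorem}\label{T3}
At any coupling and degeneracy,
\begin{equation}\label{mom}
M_2^A=M_2=\frac{e^2}{m^2V}\int n\,\partial_x^2v,\qquad
M_4^A=M_4=\frac{e^2}{m^3V}\int n\,|\nabla\partial_xv|^2 .
\end{equation}
The sixth moments are finite, and for all $t$ and all $z$ with $\eta>0$,
\begin{gather}
-\frac{M_6\,t^6}{720}\le\psi-\psi_A\le\frac{M_6^A\,t^6}{720},\qquad |\psi-\psi_A|\le\frac{M_4\,t^4}{24},\label{tb}\\
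|\sigma-\sigma_A|\le\frac1\eta\min\left\{\frac{2M_4}{|z|^4},\ \frac{M_6+M_6^A}{|z|^6}\right\}.\label{zb}
\end{gather}
In contrast,
\begin{equation}\label{KGerr}
\psi-\psi_{KG}=-\frac{e^2\,t^2}{2m^2V}\,\langle\partial_xn,f\,\partial_xn\rangle+O(t^4).
\end{equation}
\end{theorem}

\begin{proof}
Apply (\ref{Kid}) with $A=\hat p_x$ and $B$ a local potential, in each of the two systems. This gives
\begin{equation}\label{transl}
\chi_n\partial_xv=-\partial_xn=\chi_s\partial_xv_s .
\end{equation}
The adjoint of (B) is $\chi_n(1+f\chi_s)=\chi_s$. Since $\chi_n$ is injective,
\begin{equation}\label{zf}
(1+f\chi_s)\,\partial_xv_s=\partial_xv .
\end{equation}
This is the zero force theorem \cite{Vignale}. It implies $\cL_AJ=-(e/m)\partial_xv$. For smooth $u$ the operator $L_su$ is odd, so $\cL_Au=L_su$. Thus $\cL_A$ reproduces both of the exact relations (\ref{chain}).

The norms agree as well. By (\ref{transl}),
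\[
VM_2^A=(SL_sJ,L_sJ)_s=\frac{e^2}{m^2}\langle\partial_xv,\chi_s\partial_xv_s\rangle
=\frac{e^2}{m^2}\langle\partial_xv,\chi_n\partial_xv\rangle=VM_2 .
\]
By (\ref{Kid}), $\|L_su\|_s^2=\|Lu\|^2=m^{-1}\int n|\nabla u|^2$. Choosing $u=\partial_xv$ completes (\ref{mom}). The sixth moments are finite because $L^2J$ is a first order differential operator with smooth coefficients.

Equation (\ref{tb}) follows from (\ref{spec}) and the inequalities
\[
0\le\cos x-1+\frac{x^2}2\le\frac{x^4}{24},\qquad
-\frac{x^6}{720}\le\cos x-1+\frac{x^2}2-\frac{x^4}{24}\le0 .
\]
For (\ref{zb}), write
\[
\sigma(z)=\frac{M_0}z-\frac{M_2}{z^3}+\int\frac{\omega'^4\,d\nu(\omega')}{z^3(z^2+\omega'^2)}
=\frac{M_0}z-\frac{M_2}{z^3}+\frac{M_4}{z^5}-\int\frac{\omega'^6\,d\nu(\omega')}{z^5(z^2+\omega'^2)}.
\]
Subtract the same expressions for $\sigma_A$ and use $|z^2+\omega'^2|\ge\eta|z|$.

Finally, the second moment for KG is (\ref{mom}) with $v_s$ in place of $v$. Equations (\ref{transl}) and (\ref{zf}) give $\partial_x(v-v_s)=-f\partial_xn$. An integration by parts yields (\ref{KGerr}).
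\end{proof}

The exact values in (\ref{mom}) are familiar sum rules; for $M_2$ see \cite{Hopfield}. The point is that (\ref{aks}) obeys both of them with a positive spectrum, and so has the same short time order of accuracy for the current as the exact generator. The bounds containing $M_4$ require only the density and the ion potential. They are uniform in the volume when the mean density and the second derivatives of $v$ are bounded.

Screening is thus essential at short times. The situation at low frequency is different. Take $z>0$ real, and separate the Drude term of the KG conductivity:
\begin{equation}
\sigma_{KG}(z)=\frac{d}{z}+\sigma_{\rm reg}(z),\qquad
\sigma_{\rm reg}(z)=\int_{\omega\ne0}\frac{z\,d\nu_{KG}}{z^2+\omega^2}.
\end{equation}
The even and odd parts of $(z-L_s)^{-1}J$ are
\[
y_+=L_s(z^2-L_s^2)^{-1}J,\qquad y_-=z(z^2-L_s^2)^{-1}J .
\]
Up to a sign, $\delta n_z=\iota^\dagger y_+$ is the density that a unit field $e^{zt}$ induces in the unscreened Kohn-Sham system.

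\begin{theorem}\label{T4}
For every $z>0$ and every volume,
\begin{equation}\label{sand}
-\frac zV\langle\delta n_z,f\delta n_z\rangle\le\sigma_A(z)-\sigma_{KG}(z)\le
-\frac zV\langle\delta n_z,(f-f\chi_nf)\delta n_z\rangle .
\end{equation}
In a fixed cell, for each $\delta>0$ there is a $C_\delta$ such that
\begin{equation}\label{dc}
|\sigma_A(z)-\sigma_{KG}(z)|\le\delta\,\sigma_{\rm reg}(z)+C_\delta z .
\end{equation}
Hence the Drude weights are equal. If $\sigma_{\rm reg}$ has a finite limit as $z\to0$, then $\sigma_A(z)-d/z$ has the same limit.
\end{theorem}

\begin{proof}
Let $G_0=(z-L_s)^{-1}$ and $G=(zS^{-1}-L_s)^{-1}$, so that $(z-\cL_A)^{-1}J=GJ$. The resolvent identity gives
\[
G=G_0-zG_0DG_0+z^2G_0DGDG_0 .
\]
Now $G_0J=y_-+y_+$ and $G_0^\dagger J=y_--y_+$, while $Dy_-=0$. Therefore
\begin{equation}\label{diff}
V(\sigma_A-\sigma_{KG})=z(y_+,Dy_+)_s-z^2(Dy_+,GDy_+)_s .
\end{equation}
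For any $x$, skew-adjointness of $L_s$ gives $\operatorname{Re}(x,Gx)_s=z(Gx,S^{-1}Gx)_s$. By the Schwarz inequality,
\[
0\le z\operatorname{Re}(x,Gx)_s\le(x,Sx)_s .
\]
The quantity (\ref{diff}) is real. It thus lies between $z(y_+,(D-DSD)y_+)_s$ and $z(y_+,Dy_+)_s$. Since $D-DSD=1-S$, (\ref{sand}) follows from (\ref{Sinv}).

Next, $\iota$ is compact. To see this, write $\|\iota u\|_s^2$ as a sum over pairs of Kohn-Sham levels. The terms with both energies below $E$ define a finite rank map. In the remaining terms the weight is at most $CE^{-1}e^{-\beta\min(\eps_i,\eps_j)/2}$. Also $\sum_i|u_{ij}|^2\le\|\phi_j\|_\infty^2\|u\|_2^2$, and $\|\phi_j\|_\infty$ grows polynomially in $\eps_j$. The remainder is therefore at most $C\|u\|_2^2/E$.

It follows that $Z=|S-1|+|D|$ is compact, and (\ref{sand}) gives
\[
V|\sigma_A-\sigma_{KG}|\le z(y_+,Zy_+)_s .
\]
The sum of the kernel and the range of $L_s$ is dense. Hence $Z$ can be approximated, within $\delta$ in operator norm, by a finite rank operator built from vectors $x_0+L_sx$ with $L_sx_0=0$. For such vectors,
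\[
|(x_0+L_sx,y_+)_s|=|(x,L_sy_+)_s|\le\|x\|_s\|J\|_s ,
\]
uniformly in $z$. Thus $(y_+,Zy_+)_s\le\delta\|y_+\|_s^2+VC_\delta$. Finally,
\[
\frac zV\|y_+\|_s^2=\int\frac{z\,\omega^2\,d\nu_{KG}}{(z^2+\omega^2)^2}\le\sigma_{\rm reg}(z).
\]
This proves (\ref{dc}). The last statements follow because $z\sigma_{\rm reg}\to0$ and $\delta$ is arbitrary.
\end{proof}

The proof of (\ref{dc}) uses only time reversal, strict positivity of $S$, and compactness of $S-1$. It therefore applies to two further cases, in which the spectrum is continuous.

The first is a supercell integrated over its full Brillouin zone, with a bounded kernel for which $S>0$. The low energy part of $\iota$ is then Hilbert-Schmidt, and the remainder estimate is unchanged.

The second is the semi-classical kinetic equation of \cite{DWLT} in a periodic cell. There $\iota$ is bounded, and $f$ is compact when the direct correlation function is square integrable. Positivity of $S$ follows from the Ornstein-Zernike equation. So the dc conductivity of that equation is exactly the KG value, with the screening term retained.

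It has been argued before that adiabatic kernels do not alter the conductance of a junction \cite{KBE,VD}, although exceptions have been reported for extended interfaces \cite{BJG}. Theorem \ref{T4} gives a precise statement for the bulk conductivity, with a nonlocal kernel and any strength of the ion potential.

\section{Discussion}

The derivation of Kohn-Sham dynamics from the short time generator is special to classical electrons, for which the density fixes the whole one-particle distribution. The quantum generator is (\ref{exactgen}), and by Theorem \ref{T2} it cannot be rearranged into any of the usual mean field forms. The derivation anticipated in \cite{DW} therefore does not exist for Coulomb electrons. The obstruction used here lies at high energy, and it does not by itself measure the error at low frequency.

For the conductivity, a different justification is available. The screened Kohn-Sham equation is exact through $t^5$ at any coupling and degeneracy, and KG gives its dc limit in a periodic cell. In the optical range screening should be kept, since (\ref{KGerr}) is an error in the first sum rule beyond the $f$-sum rule.

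Three limitations remain. Section \ref{S5} assumes the existence and regularity of the Kohn-Sham potential and kernel, although Theorems \ref{T1} and \ref{T2} do not. The limit in (\ref{dc}) is taken at fixed cell size; if the volume is made infinite first, equality follows provided both sides of (\ref{sand}) tend to zero, which has not been proved here. Finally, none of these results identifies KG with the exact dc conductivity. The bounds (\ref{apost}) and (\ref{zb}) deteriorate as $\eta\to0$, where electron-electron collisions can be important \cite{Desjarlais,Babati}. In the exact short time theory those collisions first affect the current at order $t^6$, with the coefficient and sign given by Theorem \ref{T1}.

\end{document}
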